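\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Universal patterns for the discrete Erd\H{o}s similarity problem in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sets $A\subset\R$ for which every set of integers with lower Banach density close to $1$ contains a rounded affine copy $\fl{\lambda A+t}$. For an increasing sequence of positive integers, this happens if and only if $a_{n+K}/a_n\to\infty$ for some $K$. In particular, infinite universal patterns exist, in contrast to Yip's resolution of the Erd\H{o}s similarity problem in the large. More generally, for every separated sequence and every prescribed bound on the number of boundary points per unit length, we decide whether large subsets of $\R$ obeying that bound can avoid all affine copies of the sequence. We also classify the universal patterns for sets of integers with lower Banach density exactly $1$.
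\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Steinhaus~\cite{S20}, a subset of $\R$ with positive Lebesgue measure contains a nontrivial affine copy
\[
\lambda A+t=\{\lambda a+t:a\in A\},\qquad \lambda\ne0,
\]
of each finite set $A$. The \emph{Erd\H{o}s similarity conjecture}~\cite{E74} predicts that no infinite set $A$ has this property. It can be read as saying that Szemer\'edi's theorem~\cite{Sz75} has no continuous analogue for infinite patterns; see Bourgain~\cite{B87}. Proofs have recently been given for geometric progressions by OpenAI~\cite{OpenAI}, for null sequences with consecutive ratios bounded below by Jiang and Xi~\cite{JX}, and for perfect sets by Yavicoli~\cite{Yav}. The general conjecture is open, and we do not settle it here.

Our subject is the version of the problem for unbounded patterns. Write $|E|$ for the Lebesgue measure of $E$. A measurable set $S\subset\R$ is \emph{$(1-\varepsilon)$-large} if $|S\cap[x,x+1]|\ge1-\varepsilon$ for all $x\in\R$. Kolountzakis and Papageorgiou~\cite{KP} asked whether there are an unbounded sequence $A$ and an $\varepsilon>0$ such that all $(1-\varepsilon)$-large sets contain a nontrivial affine copy of $A$. Arithmetic progressions had been ruled out by Bradford, Kohut, and Mooroogen~\cite{BKM}. Separated sequences of subexponential growth were ruled out in~\cite{KP}, and some faster sequences by Gao, Mooroogen, and Yip~\cite{GMY}. Yip~\cite{Yip} then proved that no unbounded set works.

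The sets built in~\cite{Yip} have arbitrarily small holes, so they have no counterpart in the integers, where Szemer\'edi's theorem is set. The \emph{lower Banach density} of $Z\subset\Z$ is
\[
d_*(Z)=\lim_{\ell\to\infty}\ \inf_{x\in\Z}\frac{\#(Z\cap[x,x+\ell))}{\ell},
\]
and a \emph{rounded copy} of $A\subset\R$ is a set $\fl{\lambda A+t}=\{\fl{\lambda a+t}:a\in A\}$ with $\lambda,t\in\R$ and $\lambda\ne0$. The discrete form of the problem in the large is the following.

\begin{question}\label{q}
For which unbounded sets $A\subset\R$ is there an $\varepsilon>0$ such that every $Z\subset\Z$ with $d_*(Z)>1-\varepsilon$ contains a rounded copy of $A$?
\end{question}

Bounded sets trivially have this property. Our first theorem answers Question~\ref{q} completely. It also answers the continuous question when an arbitrarily small error is allowed. For an unbounded set $A$, write
\[
A^*=\{\fl{|a|}+1:a\in A\}=\{m_1<m_2<\cdots\}.
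\]

\begin{theorem}\label{thm:discrete}
For every unbounded set $A\subset\R$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\varepsilon>0$ such that every $Z\subset\Z$ with $d_*(Z)>1-\varepsilon$ contains a rounded copy of $A$.
\item There is $\varepsilon>0$ such that, for every $(1-\varepsilon)$-large set $S$ and every $\delta>0$, the $\delta$-neighborhood of $S$ contains a nontrivial affine copy of $A$.
\item There is $K\ge1$ such that $m_{n+K}/m_n\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For example, $\{n!\}\cup\{2^{n^2}\}$ has these properties, while no set $\{b^n:n\ge1\}$ with $b>1$ does.

We deduce Theorem~\ref{thm:discrete} from a result that determines how finely an avoiding set has to be perforated. Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. We call $S\subset\R$ \emph{$\psi$-regular} if there is a constant $C\ge1$ with
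\begin{equation}\label{eq:regular}
\#(\partial S\cap[x,x+1])\le C\psi(|x|)\qquad(x\in\R).
\end{equation}
An increasing sequence $(a_n)$ is \emph{separated} if $\inf_n(a_{n+1}-a_n)>0$.

\begin{theorem}\label{thm:main}
Let $A=\{a_1<a_2<\cdots\}\subset(0,\infty)$ be separated, and let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $0<\varepsilon<1$, some closed, $\psi$-regular, $(1-\varepsilon)$-large set contains no nontrivial affine copy of $A$.
\item For every $K\ge1$ there is $D>0$ such that, for every $c>0$,
\begin{equation}\label{eq:overlap}
a_{n+K}\le D\,a_n\,\psi(ca_n)\qquad\text{for infinitely many }n.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (ii) holds once $\psi(\sqrt{a_n})\ge a_{2n}$ for all $n$, so Theorem~\ref{thm:main} contains Yip's answer to the question of Kolountzakis and Papageorgiou. It also gives exact thresholds. If $\omega\ge0$ is nondecreasing, then (i) holds for
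\[
A=\{n!\},\quad\psi(x)=(\log(x+3))^{\omega(x)},\qquad\text{or}\qquad A=\{2^{2^n}\},\quad\psi(x)=(x+1)^{\omega(x)},
\]
if and only if $\omega$ is unbounded.

The proof builds on three earlier ideas. For crowded parts of $A$ we use the local lemma, much as Erd\H{o}s and Lov\'asz~\cite{EL} did to color the translates of a finite set. For sparse parts we use Yip's construction~\cite{Yip}, with frequencies chosen so that the number of holes does not depend on the range of translations. Copies are found by the method that Peres and Schlag~\cite{PS} introduced for lacunary sequences.

The sets in~\cite{Yip} can be taken to have density tending to $1$. In the integers, asking for $d_*(Z)=1$ changes the answer. We treat this case in Section~\ref{sec3}.

\section{Proofs of the main theorems}
Let $\|u\|$ denote the distance from $u\in\R$ to $\Z$.

\subsection{Two local constructions}
The first construction applies to many points of comparable size.

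\begin{lemma}\label{lem:crowded}
Given an integer $q\ge2$ and $T\ge1$, there is an integer $N$ with the following property. Let $b,c>0$, and let $B\subset[b,2b]$ consist of $N$ points at mutual distances at least $q/c$. Then there is a finite set $W\subset\Z\cap[cb-T-q,\infty)$, with at most one point in each block $[uq,(u+1)q)$, $u\in\Z$, such that
\[
\fl{\lambda B+t}\cap W\ne\varnothing\qquad(c\le\lambda\le2c,\ |t|\le T).
\]
\end{lemma}

\begin{proof}
Form $W$ by choosing one integer, uniformly and independently, from each block that meets $[cb-T,4cb+T]$. Write $B=\{b_1,\ldots,b_N\}$ and $y_i=\lambda b_i+t$. For $(\lambda,t)$ in the given range, call $(\fl{y_1},\ldots,\fl{y_N})$ its \emph{type}. There are finitely many types. The entries of a type lie in $N$ different blocks, so the event that $W$ contains none of them has probability $p=(1-1/q)^N$ and depends only on those blocks.

Fix $i$ and a block, and consider the convex set of parameters $(\lambda,t)$ in the range for which $y_i$ lies in this block. Since
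\[
y_j=\frac{b_j}{b_i}\,y_i+\Bigl(1-\frac{b_j}{b_i}\Bigr)t,\qquad \frac12\le\frac{b_j}{b_i}\le2,
\]
each $y_j$ stays in an interval of length $2q+2T$. Thus at most $H=N(2q+2T+1)$ of the lines $\{y_j=z\}$, with $1\le j\le N$ and $z\in\Z$, meet the convex set. The type is determined by the position of $(\lambda,t)$ relative to these lines, which cut the plane into at most $2H^2+1$ vertices, edges, and cells. Hence each of our events is independent of the family of all other events, apart from at most
\[
d=N^2(2H^2+1)=O_{q,T}(N^4)
\]
of them. For $N$ large in terms of $q$ and $T$, we have $ep(d+1)\le1$. Under this inequality, the Lov\'asz local lemma~\cite[Corollary~5.1.2]{AS} says that with positive probability none of the events occurs.
\end{proof}

The second construction applies to points of very different sizes.

\begin{lemma}\label{lem:sparse}
Let $q\ge2$ be an integer and $k=\lceil8q\log q\rceil$. Let $c,T>0$, and suppose that $cb_0\ge2T+4$ and $b_i\ge8qb_{i-1}$ for $1\le i\le k$. Then there is an open set $U\subset(cb_0/2,3cb_k)$ that meets $\lambda\{b_0,\ldots,b_k\}+t$ whenever $c\le\lambda\le2c$ and $|t|\le T$, and satisfies
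\begin{equation}\label{eq:sparse}
|U\cap[x,x+1]|\le\frac4q,\qquad \#(\partial U\cap[x,x+1])\le\frac{10q\,b_k}{b_0}\qquad(x\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The intervals $I_i=(cb_i/2,3cb_i)$ are at mutual distances greater than $2$, and $y_i=\lambda b_i+t$ lies in $I_i$ for all the parameters under consideration. Put
\[
\tau=b_k-b_0,\qquad \xi_i=\frac{\tau}{b_i-b_0}\quad(1\le i\le k).
\]
Then $\xi_k=1$, $\xi_1\le b_k/b_0$, and $\xi_{i-1}\ge8q\xi_i$ for $2\le i\le k$. Moreover,
\begin{equation}\label{eq:identity}
\xi_iy_i=\xi_iy_0+\tau\lambda\qquad(1\le i\le k).
\end{equation}
Let $U$ be the union of the open sets
\begin{align*}
U_i&=\{y\in I_i:\|\xi_iy\|<1/q\}&&(1\le i\le k),\\
V_j&=\{y\in I_0:\|\xi_iy+j/q\|>1/(4q)\text{ for all }1\le i\le k\}&&(0\le j<q).
\end{align*}
Given $(\lambda,t)$, choose $j$ with $\|\tau\lambda-j/q\|\le1/(2q)$. Either $y_0\in V_j$, or $\|\xi_iy_0+j/q\|\le1/(4q)$ for some $i$. In the latter case, equation~\eqref{eq:identity} gives $\|\xi_iy_i\|\le3/(4q)$, so $y_i\in U_i$. Thus $U$ meets every required copy.

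Since $\xi_i\ge1$, each $U_i$ has measure at most $4/q$ in a unit interval. To estimate $V_j$, consider an interval of length $1/\xi_i$. The points in it with $\|\xi_iy+j/q\|>1/(4q)$ form at most two intervals, of total length $(1-\frac1{2q})/\xi_i$. If $i\ge2$, these can be covered by intervals of length $1/\xi_{i-1}$ whose total length is at most
\[
\Bigl(1-\frac1{2q}\Bigr)\frac1{\xi_i}+\frac2{\xi_{i-1}}\le\Bigl(1-\frac1{4q}\Bigr)\frac1{\xi_i}.
\]
Starting from $[x,x+1]$ and applying this for $i=k,k-1,\ldots,1$, we get
\[
|V_j\cap[x,x+1]|\le\Bigl(1-\frac1{4q}\Bigr)^k\le\frac1{q^2}.
\]
A unit interval meets the closure of at most one $I_i$, so the first bound in~\eqref{eq:sparse} follows.

Finally, an equation $\|\xi_iy+\alpha\|=\beta$ has at most $4\xi_i$ solutions in a unit interval. Counting also the endpoints of the intervals $I_i$, we find at most $2+4q\sum_{i=1}^k\xi_i\le10q\xi_1$ boundary points of $U$ there. This gives the second bound.
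\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: (ii) implies (i)}
Fix an integer $q\ge8/\varepsilon$. We claim that there is a constant $C$ with the following property. For all $c>0$ and $T,R\ge1$, some bounded open set $U\subset(R,\infty)$ meets $\lambda A+t$ whenever $c\le\lambda\le2c$ and $|t|\le T$, and both $U'=U$ and $U'=-U$ satisfy
\begin{equation}\label{eq:block}
|U'\cap[x,x+1]|\le\varepsilon,\qquad\#(\partial U'\cap[x,x+1])\le C\psi(|x|)\qquad(x\in\R).
\end{equation}

Suppose first that $\#(A\cap[b,2b])$ is unbounded as $b\to\infty$. As $A$ is separated, for every $N$ there are arbitrarily large $b$ such that $A\cap[b,2b]$ contains $N$ points at mutual distances at least $1/c$. Apply Lemma~\ref{lem:crowded} with $qc$ and $qT$ in place of $c$ and $T$, and put
\[
U=\bigcup_{j\in W}\Bigl(\frac{j-1}q,\frac{j+1}q\Bigr).
\]
This set meets all the required copies, and it lies in $(R,\infty)$ when $b$ is large. A unit interval meets the closures of at most four of the displayed intervals, so the bounds~\eqref{eq:block} hold with $C=8$.

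Suppose next that $\#(A\cap[b,2b])$ is bounded. Then there is $h\ge1$ with $a_{n+h}\ge8qa_n$ for all $n$. Let $k$ be as in Lemma~\ref{lem:sparse}, and let $D$ be given by (ii) for $K=kh$. There are arbitrarily large $n$ with
\[
a_{n+kh}\le Da_n\psi(ca_n/4).
\]
For such an $n$ with $ca_n\ge2T+2R+4$, apply Lemma~\ref{lem:sparse} to $b_i=a_{n+ih}$. If $[x,x+1]$ meets the closure of $U$ or of $-U$, then $|x|\ge ca_n/4$. Hence the bounds~\eqref{eq:block} hold with $C=10qD$, which does not depend on $c$, $T$, or $R$. This proves the claim.

List the pairs $(2^j,T)$, with $j\in\Z$ and $T$ a positive integer, as $(c_s,T_s)$, $s\ge1$. Apply the claim to each pair in turn, choosing $R$ so that the resulting sets $U_s$ and their reflections are at mutual distances greater than $2$. By~\eqref{eq:block}, the closed set
\[
S=\R\setminus\bigcup_{s\ge1}\bigl(U_s\cup(-U_s)\bigr)
\]
is $\psi$-regular and $(1-\varepsilon)$-large. It contains no set $\lambda A+t$ with $\lambda>0$, and by symmetry none with $\lambda<0$. \qed

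\subsection{Proof of Theorem~\ref{thm:main}: (i) implies (ii)}
Dyadic intervals are taken to be closed, and powers of $2$ may have negative exponents. The next lemma is the argument of Peres and Schlag~\cite{PS}, in the form that we need.

\begin{lemma}\label{lem:nested}
Let $G$ be a dyadic interval, and let $|G|\ge\rho_\nu\ge\rho_{\nu+1}\ge\cdots$ be powers of $2$. Put $\rho_n=|G|$ for all integers $n<\nu$. For each $n\ge\nu$, suppose that some dyadic intervals of length $\rho_n$ are declared \emph{$n$-bad}. Assume that there are $0<\theta<1$ and positive integers $K_n$ such that the $n$-bad intervals occupy a proportion at most $\theta(1-\theta)^{K_n-1}$ of every dyadic interval $J\subset G$ of length $\rho_{n-K_n}$. Then there is $\lambda\in G$ that lies, for every $n\ge\nu$, in a dyadic interval of length $\rho_n$ that is not $n$-bad.
\end{lemma}

\begin{proof}
Put $G_n=G$ for $n<\nu$. For $n\ge\nu$, let $G_n$ be the union of the dyadic intervals of length $\rho_n$ in $G_{n-1}$ that are not $n$-bad. We show by induction that $|G_n|\ge(1-\theta)|G_{n-1}|$. The set $G_{n-K_n}$ contains $G_{n-1}$ and is a union of dyadic intervals of length $\rho_{n-K_n}$. Therefore
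\[
|G_{n-1}\setminus G_n|\le\theta(1-\theta)^{K_n-1}|G_{n-K_n}|\le\theta|G_{n-1}|,
\]
where the last step uses the induction hypothesis. The compact sets $G_n$ are thus nonempty and nested, and any $\lambda$ in their intersection works.
\end{proof}

A $\psi$-regular set of positive measure has an interior point. The following proposition therefore completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:copy}
Suppose that condition \textup{(ii)} fails for some $K$, and put $\varepsilon=1/(16K)$. Let $S$ be $\psi$-regular and $(1-\varepsilon)$-large, and let $t$ be an interior point of $S$. Then $\lambda A+t\subset S$ for arbitrarily small $\lambda>0$.
\end{proposition}

\begin{proof}
Let $C$ be as in~\eqref{eq:regular}, and choose $\delta>0$ with $[t,t+\delta]\subset S$. The failure of (ii), with $D=4C/\varepsilon$, gives $c>0$ such that
\begin{equation}\label{eq:fail}
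a_{n+K}>\frac{4C}{\varepsilon}\,a_n\psi(ca_n)
\end{equation}
for all large $n$. Since $\psi\ge1$ and $D$ can be arbitrary, it also gives $\limsup a_n/a_{n-1}=\infty$.

Choose $\nu$ with $a_\nu\ge4a_{\nu-1}/\delta$, and let $\mu$ be the power of $2$ with $1\le\mu a_\nu<2$. We take $\nu$ so large that inequality~\eqref{eq:fail} and
\begin{equation}\label{eq:location}
2\mu a_n+|t|\le ca_n
\end{equation}
hold for all $n\ge\nu$. Set $G=[\mu,2\mu]$. If $\lambda\in G$ and $n<\nu$, then $0<\lambda a_n\le\delta$, so $\lambda a_n+t\in S$.

For $n\ge\nu$, let $\rho_n$ be the power of $2$ with
\[
\frac{\varepsilon}{4Ca_n\psi(ca_n)}<\rho_n\le\frac{\varepsilon}{2Ca_n\psi(ca_n)},
\]
and put $\rho_n=\mu$ for $n<\nu$. This sequence is nonincreasing, and $\rho_{n-K}\ge1/a_n$ for all $n\ge\nu$ by~\eqref{eq:fail} and the choice of $\mu$. Declare a dyadic interval of length $\rho_n$ to be $n$-bad if its image under $\lambda\mapsto\lambda a_n+t$ is not contained in $S$.

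Let $J\subset G$ be a dyadic interval of length $\rho_{n-K}$. Its image has length $L=a_n|J|\ge1$. By~\eqref{eq:location}, the image is covered by at most $2L$ intervals $[x,x+1]$ with $|x|\le ca_n$. So it meets $\R\setminus S$ in measure at most $2\varepsilon L$, and contains at most $2LC\psi(ca_n)$ points of $\partial S$. The image of an $n$-bad interval either misses $S$ or contains a point of $\partial S$, and each point lies in at most two such images. Hence the $n$-bad intervals in $J$ have total length at most
\[
2\varepsilon|J|+4LC\psi(ca_n)\rho_n\le4\varepsilon|J|=\frac{|J|}{4K}.
\]
For $\theta=1/(2K)$ we have $\theta(1-\theta)^{K-1}\ge1/(4K)$. Lemma~\ref{lem:nested} with $K_n=K$ now gives $\lambda\in G$ with $\lambda A+t\subset S$. Finally, $\lambda<4/a_\nu$ and $\nu$ can be arbitrarily large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}
Throughout this proof, $\psi\equiv1$.

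Assume (c). Let $S$ be $(1-\frac1{32K})$-large, and fix $t\in S$ and $\delta>0$. The set $(S-t)\cap(t-S)$ is symmetric, contains $0$, and is $(1-\frac1{16K})$-large. Its open $\delta/2$-neighborhood $S'$ is $\psi$-regular, since every component of $S'$ has length at least $\delta$. By Proposition~\ref{prop:copy}, there is $0<\lambda<\delta/2$ with $\lambda A^*\subset S'$. Every point of $A$ is within distance $1$ of $A^*\cup(-A^*)$, so $\lambda A+t$ lies in the $\delta$-neighborhood of $S$. This proves (b).

Assume (b) with some $0<\varepsilon<1$, and let $d_*(Z)>1-\varepsilon/4$. For a large integer $\ell$, any $\ell-1$ consecutive integers include at least $(1-\varepsilon/2)\ell$ elements of $Z$. Then
\[
S=\frac1\ell\Bigl(Z+\Bigl[\frac\varepsilon4,1-\frac\varepsilon4\Bigr]\Bigr)
\]
is $(1-\varepsilon)$-large. If $\lambda A+t$ lies in its $\varepsilon/(8\ell)$-neighborhood, then $\fl{\ell\lambda A+\ell t}\subset Z$. This proves (a).

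Finally, suppose that (c) fails. For each $n\ge2$, choose $a\in A$ with $\fl{|a|}+1=m_n$, and sort these points into four classes by the sign of $a$ and the parity of $m_n$. For each $K$, the ratio $m_{n+4K}/m_n$ is bounded along infinitely many $n$, and $K+1$ of the points with indices $n,\ldots,n+4K$ share a class. By the pigeonhole principle, the absolute values of the points in one class form a separated sequence satisfying (ii). Thus for each $0<\varepsilon<1$, Theorem~\ref{thm:main} gives a $\psi$-regular, $(1-\varepsilon)$-large set $S$ containing no nontrivial affine copy of $A$. Put
\[
Z=\{j\in\Z:[j/\ell,(j+1)/\ell]\subset S\}.
\]
With $C$ as in~\eqref{eq:regular}, the set $Z$ omits at most $\varepsilon\ell+2C$ of any $\ell$ consecutive integers, so $d_*(Z)>1-2\varepsilon$ for large $\ell$. It contains no rounded copy of $A$, because $\fl{\lambda A+t}\subset Z$ would imply $(\lambda A+t)/\ell\subset S$. Hence (a) fails. \qed

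\section{Sets of lower Banach density one}\label{sec3}
Condition (c) of Theorem~\ref{thm:discrete} fails when, for each $K$, the ratios $m_n/m_{n-K}$ are bounded along some subsequence. To avoid $A$ with density exactly $1$, a single subsequence must serve all $K$.

\begin{theorem}\label{thm:one}
For every unbounded set $A\subset\R$, the following are equivalent.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Some $Z\subset\Z$ with $d_*(Z)=1$ contains no rounded copy of $A$.
\item There is a sequence $n_j\to\infty$ such that $\limsup_{j\to\infty}m_{n_j}/m_{n_j-K}<\infty$ for every $K\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (B) fails, and let $d_*(Z)=1$. Fix $t\in Z+\frac12$ and define
\[
S=\{u\in\R:\fl{t+u+v}\in Z\text{ and }\fl{t-u+v}\in Z\text{ for all }|v|\le1/4\}.
\]
Then $(-\frac14,\frac14)\subset S$. It suffices to find $0<\lambda<1/4$ with $\lambda A^*\subset S$, since this gives $\fl{\lambda A+t}\subset Z$. As $d_*(Z)=1$, for each $K$ there is $\ell_K\ge1$ such that the closed $1$-neighborhood of $\R\setminus S$ occupies a proportion at most $2^{-K}$ of every interval of length at least $\ell_K$.

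There is $K^*$ such that every large $n$ admits $1\le K_n\le K^*$ with
\[
m_n>2\ell_{K_n}m_{n-K_n}.
\]
Otherwise we could find $n_j\to\infty$ with $m_{n_j}\le2\ell_Km_{n_j-K}$ for all $K\le j$, and (B) would hold. The failure of (B) also implies $\limsup m_n/m_{n-1}=\infty$. So we can choose a large $\nu$ and a power $\mu$ of $2$ with
\[
2\mu m_{\nu-1}<\frac14,\qquad \mu m_\nu\ge\max_{K\le K^*}\ell_K.
\]
Let $G=[\mu,2\mu]$. For $n\ge\nu$, let $\rho_n$ be the power of $2$ with $\frac12<\rho_nm_n\le1$, and declare a dyadic interval $I$ of this length to be $n$-bad if $m_nI\not\subset S$. Put $\rho_n=\mu$ for $n<\nu$. Then $m_n\rho_{n-K_n}\ge\ell_{K_n}$, so the $n$-bad intervals occupy a proportion at most $2^{-K_n}$ of every dyadic interval of length $\rho_{n-K_n}$. Lemma~\ref{lem:nested} with $\theta=1/2$ gives $\lambda\in G$ with $\lambda m_n\in S$ for all $n\ge\nu$. The same holds for $n<\nu$ by the choice of $\mu$. Thus (A) fails.

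Now assume (B). List the rectangles
\[
\sigma[c,2c]\times[T,T+1),\qquad\sigma=\pm1,\quad c\in2^{\Z},\quad T\in\Z,
\]
which cover all parameters $(\lambda,t)$ with $\lambda\ne0$. At stage $s$ we construct finitely many finite subsets of $\Z$, called \emph{pieces}, whose union meets $\fl{\lambda A+t}$ for all $(\lambda,t)$ in the $s$th rectangle. Each of them will be at distance at least $s$ from the other pieces of this stage and from all earlier pieces. We also arrange the following.
\begin{itemize}
\item[$(*)$] For each integer $r\ge1$ there is $\ell$ such that all but finitely many pieces contain at most $12\ell/\sqrt r$ of any $\ell$ consecutive integers.
\end{itemize}
The complement $Z$ of all the pieces then satisfies $d_*(Z)\ge1-12/\sqrt r$ for every $r$, which proves (A).

If $\#(A^*\cap[b,2b])$ is unbounded, then the same is true for a separated subset of $A$ or of $-A$. Lemma~\ref{lem:crowded} with $q=s+1$, followed by a reflection if needed, gives a single piece for stage $s$ that lies as far out as we wish. It has at most $\ell/s+2$ points among any $\ell$ consecutive integers, so $(*)$ holds.

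Otherwise $m_{n+h}\ge2m_n$ for some $h$ and all $n$. Fix a rapidly increasing sequence of integers $0=k_0<k_1<\cdots$. At stage $s$, take $n=n_j$ from (B) with $j$ very large, and choose $b_0,\ldots,b_s\in A$ with $\fl{|b_i|}+1=m_{n-k_i}$. If the $k_i$ increase quickly enough, then
\begin{equation}\label{eq:ratios}
|b_{i-1}|\ge4(i+1)|b_i|,\qquad |b_0|\le C_i|b_i|\qquad(1\le i\le s),
\end{equation}
where, by (B), the constants $C_i\ge1$ do not depend on $s$. For $0\le i\le s$, put
\[
H_i=\{\lambda\in\R:\fl{\lambda b_i}\equiv0\!\!\pmod{i+1}\},\qquad P_i=H_i\setminus\bigcup_{i<u\le s}H_u,
\]
and
\[
W_i=\{\fl{\lambda b_i}:\lambda\in P_i\cap\sigma[c,2c]\}.
\]
The pieces of stage $s$ are the sets $W_i+\{T,T+1\}$. Since $H_0=\R$, the sets $P_i$ partition $\R$, so these pieces meet every required rounded copy. By~\eqref{eq:ratios}, they are far from each other and from all earlier pieces when $j$ is large.

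It remains to check $(*)$. The set $H_u$ has period $p_u=(u+1)/|b_u|$, and $p_{u-1}\le p_u/(4(u+1))$ for $u\ge1$. In an interval of length $p_u$, the complement of $H_u$ consists of at most two intervals, of total length $(1-\frac1{u+1})p_u$. It can therefore be covered by intervals of length $p_{u-1}$ with total length at most $(1-\frac1{2(u+1)})p_u$. Let $i\le r\le s$, and let $J$ be an interval of length $p_r$. Iterating, we cover $P_i\cap J$ by intervals of length $p_i$ with total length at most
\[
p_r\prod_{u=i+1}^r\Bigl(1-\frac1{2(u+1)}\Bigr)\le p_r\sqrt{\frac{i+2}{r+2}}.
\]
On each of them, $\fl{\lambda b_i}$ takes at most two values divisible by $i+1$. Hence the number of elements of $W_i$ coming from $J$ is at most
\[
\frac{2p_r}{p_i}\sqrt{\frac{i+2}{r+2}}\le\frac{3p_r|b_i|}{\sqrt r}.
\]
Fix an integer $\ell\ge(r+1)C_r$, so that $\ell\ge p_r|b_i|$. The parameters $\lambda$ for which $\fl{\lambda b_i}$ lies among $\ell$ given consecutive integers are covered by at most $2\ell/(p_r|b_i|)$ intervals $J$. So $W_i$ contains at most $6\ell/\sqrt r$ of these integers. The same bound holds for $i>r$, because $W_i\subset(i+1)\Z$. Thus $(*)$ holds for every piece of every stage $s\ge r$, and the proof is complete.
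\end{proof}

For example, for each $b>1$ there is a set of integers with lower Banach density $1$ that contains no rounded copy of $\{b^n:n\ge1\}$.

The two classifications are different. Let $A$ be a union of finite geometric progressions of integers, in which a progression with $K$ terms and ratio $K$ occurs infinitely often for each $K\ge2$, and the ratios between consecutive progressions tend to infinity. Then both (c) and (B) fail. So $A$ has a rounded copy in every set of lower Banach density $1$, but is avoided by sets of lower Banach density arbitrarily close to $1$.

\end{document}
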